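\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Characterization of $q$-Recursive Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

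\begin{abstract}
  Heuberger, Krenn and Lipnik proved that $q$-recursive sequences are
  $q$-regular, and Krenn and Shallit showed that the converse fails. In this
  article, the implication is completed to an equivalence: a sequence is
  $q$-recursive if and only if it is $q$-regular and a subspace attached to its
  linear representation is periodic under a single matrix. For rational input,
  this can be decided in polynomial time.

  If the representation has dimension~$D$, then the right-hand sides of the
  recurrences can always be taken modulo $q^{D^2-D+1}$, and this exponent is
  optimal for all $q\ge2$ and $D\ge2$. The relation between $q$-recursive and
  strongly $q$-recursive sequences, left open by Krenn and Shallit, is also
  determined.
\end{abstract}

\section{Introduction}

\paragraph{$q$-Recursive Sequences.}
Fix an integer $q\ge2$. Heuberger, Krenn and Lipnik~\cite{HKL} call a
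sequence~$x$ \emph{$q$-recursive} if there are exponents $M>m$ such that, for
large~$n$, each of the subsequences $x(q^Mn+s)$ is a linear combination of
finitely many subsequences $x(q^mn+k)$. For instance, Stern's sequence satisfies
$d(2n)=d(n)$ and $d(2n+1)=d(n)+d(n+1)$, so it is $2$-recursive with $M=1$ and
$m=0$.

\paragraph{Relation to $q$-Regular Sequences.}
The main theorem of~\cite{HKL} states that such sequences are $q$-regular in the
sense of Allouche and Shallit~\cite{AS}, and it converts the recurrences into a
linear representation. Krenn and Shallit~\cite{KS} studied the opposite
direction. They proved that all $q$-automatic sequences are $q$-recursive, and
that the $q$-regular sequences $1+a^{\lfloor\log_qn\rfloor}$ with an integer
$a\ge2$ are not. To our knowledge, no necessary and sufficient condition has been
given, nor a bound for the parameters $M$, $m$ and~$k$ that have to be tried.

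\paragraph{Characterization and Normal Form.}
Our main result, Theorem~\ref{thm:main} with Corollary~\ref{cor:main}, provides
both. From a linear representation of dimension~$D$ we construct an invertible
matrix~$G$ of size at most~$D$ and a subspace~$U$. Recurrences with $M-m=p$ exist
if and only if $UG^p=U$. If they exist, then they can be chosen to hold for all
$n\ge1$, with
\begin{equation*}
  m=D^2-D+1\qquad\text{and}\qquad -q^m\le k<2q^m.
\end{equation*}

\paragraph{Optimality and Decidability.}
The value $D^2-D+1$ cannot be lowered for any $q\ge2$ and $D\ge2$. For rational
representations, the least possible difference $M-m$ is
$\exp((1+o(1))\sqrt{D\log D})$ in the worst case; see Theorem~\ref{thm:optimal}.
Although this is superpolynomial, $q$-recursiveness can be decided in polynomial
time (Theorem~\ref{thm:decide}). Many other properties of $q$-regular sequences,
such as boundedness, are undecidable~\cite{KS-dec}.

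\paragraph{Strongly $q$-Recursive Sequences.}
Krenn and Shallit~\cite{KS} also introduced the strongly $q$-recursive sequences
and left open how they relate to the $q$-recursive ones. In
Section~\ref{sec:strong} we show that the two classes differ, but agree up to
shifts of the argument.

\paragraph{Spans of Matrix Products.}
The main tool is a description of the span of all products of a given length of
arbitrary square matrices. It is stated in Section~\ref{sec:products}, where we
also compare it with earlier work on the quantum Wielandt inequality. As a
by-product, we obtain the optimal bound for the primitivity index of a quantum
channel.

\paragraph{Proofs.}
Section~\ref{sec:factorial} works out an example. All proofs are deferred to
Section~\ref{sec:proofs}.

\section{Brief Review of $q$-Regular and $q$-Recursive Sequences}

Sequences are functions $x\colon\N_0\to\C$. We write $e_i$ for the $i$th unit row
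vector and $s_q(n)$ for the sum of the $q$-ary digits of~$n$.

A sequence~$x$ is \emph{$q$-regular} if it is the first component of some
$v\colon\N_0\to\C^D$ for which there are matrices $A_0,\dots,A_{q-1}$ with
\begin{equation*}
  v(qn+r)=A_rv(n)\qquad(n\ge0,\ 0\le r<q);
\end{equation*}
see~\cite[Theorem~2.2]{AS}. We call $(A_0,\dots,A_{q-1},v)$ a \emph{linear
representation} of dimension~$D$. It is determined by the matrices and by~$v(0)$,
and the only constraint on these data is $A_0v(0)=v(0)$. The representation is
\emph{rational} if these data are. Appending a zero component if necessary, we
always assume $D\ge2$, and we set
\begin{equation*}
  m_D:=D^2-D+1.
\end{equation*}

\begin{definition}[$q$-Recursive Sequence~\cite{HKL}]
  Let $M>m\ge0$, $\ell\le u$ and $n_0\ge\max\{-\ell/q^m,0\}$ be integers. A
  sequence~$x$ is \emph{$q$-recursive} with offset~$n_0$, exponents $M$ and~$m$,
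  and index shift bounds $\ell$ and~$u$ if, for suitable $c_{s,k}\in\C$,
  \begin{equation}\label{eq:rec}
    x(q^Mn+s)=\sum_{\ell\le k\le u}c_{s,k}\,x(q^mn+k)
    \qquad(n\ge n_0,\ 0\le s<q^M).
  \end{equation}
\end{definition}

We call $p$ a \emph{gap} of~$x$ if $x$ satisfies some system~\eqref{eq:rec} with
$M-m=p$. From~\cite[Section~3.2]{HKL} we use only the result that every
$q$-recursive sequence is $q$-regular.

\section{Spans of Matrix Products}\label{sec:products}

The product of two linear spaces of matrices is the span of the products of their
elements. In particular, $\cA^j$ is spanned by the products of exactly $j$
elements of~$\cA$, and $\cA^0=\C I$. The next proposition shows that after $m_D$
steps, multiplication by the whole space~$\cA$ is governed by one invertible
matrix.

\begin{proposition}\label{prop:products}
  Let $\cA=\spn\{A_0,\dots,A_{q-1}\}\subseteq\C^{D\times D}$, and assume that
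  $\cA^j\ne0$ for all~$j$. There are $1\le\rho\le D$, a matrix
  $G\in\GL_\rho(\C)$ and a subspace $\cR\subseteq\C^{\rho\times D}$ with the
  following properties.
  \begin{enumerate}[(a)]
  \item We have $\cR\cA=G\cR$.
  \item For every $a\in\C^{1\times D}$, there is a subspace
    $X\subseteq\C^{1\times\rho}$ with $a\cA^{m_D}=X\cR$.
  \end{enumerate}
  If the matrices~$A_r$ are rational, then $G$ can be chosen rational.
\end{proposition}

Consequently, $a\cA^{m_D+k}=XG^k\cR$ for all $k\ge0$. The shape of this formula
resembles the CSR expansions of max algebra~\cite{SS}.

\begin{remark}
  The case in which $\cA^n=\C^{D\times D}$ for some~$n$ is the subject of the
  quantum Wielandt inequality. The least such~$n$ is $O(D^4)$ by Sanz,
  P\'erez-Garc\'ia, Wolf and Cirac~\cite{SPWC}, it is $O(D^2\log D)$ by
  Micha{\l}ek and Shitov~\cite{MS}, and it is at most $D^2+2D-4$ by
  Shitov~\cite{Shitov}. So the quadratic order is known in this case. Our proof
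  repeatedly uses an argument from~\cite{PVWC,SPWC}: certain dimensions increase
  strictly until they become constant.

  In this case, $\cR=G^{-n}\cR\,\C^{D\times D}$ is closed under right
  multiplication by all matrices. Hence Proposition~\ref{prop:products} yields
  $a\cA^{m_D}=\C^{1\times D}$ for all $a\ne0$. In other words, the primitivity
  index of a primitive quantum channel is at most $D^2-D+1$, and
  Lemma~\ref{lem:extremal} shows that this is attained. The optimal value was
  asked for in~\cite{SPWC}; Aubrun and Bai~\cite{AB} found it for $D=2$. We make
  no claim about the optimal bound for~$n$ itself.
\end{remark}

\section{Characterization of $q$-Recursive Sequences}

\subsection{Definitions}\label{sec:definitions}

Let $x\ne0$ be $q$-regular with a linear representation $(A_0,\dots,A_{q-1},v)$
of dimension~$D$, not necessarily minimal. As $v(0)\ne0$, the matrix~$A_0$ has the
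eigenvalue~$1$, so Proposition~\ref{prop:products} applies. Fix any
invertible~$G$ and any spaces $\cR$ and~$X$ with
\begin{equation}\label{eq:data}
  \cR\cA=G\cR\qquad\text{and}\qquad e_1\cA^{m_D}=X\cR.
\end{equation}
Let $W$ be the space of all $a\in\C^{1\times D}$ for which $(av(n))_{n\ge1}$ is a
linear combination of the sequences $(x(q^{m_D}n+k))_{n\ge1}$ with
$-q^{m_D}\le k<2q^{m_D}$. It can be found by linear algebra in dimension~$3D$;
see Section~\ref{sec:proof-decide}. We set
\begin{equation*}
  U:=\{y\in\C^{1\times\rho}\mid y\cR\subseteq W\}.
\end{equation*}
Finally, for a square matrix~$C$, let $P(C)$ be the least common multiple of the
orders of the roots of unity which are quotients of two non-zero eigenvalues
of~$C$.

\subsection{Reduction to a Normal Form}

\begin{theorem}\label{thm:main}
  With the notation above, the following are equivalent for every integer
  $p\ge1$.
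  \begin{enumerate}[(a)]
  \item The number~$p$ is a gap of~$x$.
  \item The sequence~$x$ is $q$-recursive with offset~$1$, exponents $m_D+p$
    and~$m_D$, and index shift bounds $-q^{m_D}$ and $2q^{m_D}-1$.
  \item We have $UG^p=U$.
  \end{enumerate}
\end{theorem}

It suffices to test a single value of~$p$.

\begin{corollary}\label{cor:main}
  A non-zero sequence is $q$-recursive if and only if it is $q$-regular and
  \begin{equation*}
    UG^{P(G)}=U.
  \end{equation*}
  In this case, its gaps are precisely the positive multiples of its least gap,
  which divides~$P(G)$.
\end{corollary}

\subsection{Optimality of the Exponents}

\begin{theorem}\label{thm:optimal}
  Let $q\ge2$.
  \begin{enumerate}[(a)]
  \item For every $D\ge2$, there is an integer-valued $q$-recursive sequence
    with a linear representation of dimension~$D$ which satisfies no
    system~\eqref{eq:rec} with $m<D^2-D+1$.
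  \item Let $p_q(D)$ be the maximum of the least gap over all $q$-recursive
    sequences with a rational linear representation of dimension~$D$. Then
    $\log p_q(D)\sim\sqrt{D\log D}$ as $D\to\infty$.
  \end{enumerate}
\end{theorem}

\subsection{Decidability}

\begin{theorem}\label{thm:decide}
  There is a deterministic polynomial-time algorithm which, given the matrices
  $A_0,\dots,A_{q-1}$ and the vector~$v(0)$ of a rational linear representation,
  decides whether the represented sequence is $q$-recursive.
\end{theorem}

\section{Strongly $q$-Recursive Sequences}\label{sec:strong}

Following~\cite{KS}, a sequence is \emph{strongly $q$-recursive} if it satisfies
a system~\eqref{eq:rec} with $n_0=0$, $\ell\ge0$ and $u<q^M$.

\begin{theorem}\label{thm:strong}
  Let $q\ge2$.
  \begin{enumerate}[(a)]
  \item The sequence with $x(0)=0$ and $x(n)=2^{s_q(n-1)}+3^{s_q(n-1)}$ for
    $n\ge1$ is $q$-recursive, but not strongly $q$-recursive.
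  \item A sequence~$x$ is $q$-recursive if and only if $n\mapsto x(n+h)$ is
    strongly $q$-recursive for some $h\ge0$. In this case, every sufficiently
    large~$h$ has this property.
  \end{enumerate}
\end{theorem}

\section{The Exponent of $2$ in $n!$}\label{sec:factorial}

We illustrate the criterion with the exponent $x(n)=n-s_2(n)$ of the prime~$2$
in~$n!$. It satisfies $x(2n)=x(2n+1)=x(n)+n$. Thus $v(n)=(x(n),n,1)^\top$ gives a
linear representation with $q=2$ and
\begin{equation*}
  A_0=\begin{pmatrix}1&1&0\\0&2&0\\0&0&1\end{pmatrix},\qquad A_1=A_0+E_{23},
\end{equation*}
where the $E_{ij}$ are the matrix units. We have $m_3=7$, and \eqref{eq:data}
holds with
\begin{equation*}
  G=A_0,\qquad \cR=\spn\{I,E_{13},E_{23}\},\qquad X=\spn\{(1,127,0),(0,0,1)\}.
\end{equation*}
Clearly $X\subseteq U\subseteq W$. If $e_2$ belonged to~$W$, there would be an
identity
\begin{equation*}
  n=c+\sum_{|i|\le1}c_i\bigl(128(n+i)-s_2(n+i)\bigr)\qquad(n\ge1).
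\end{equation*}
Insert $n=2^N-2$. The coefficient of~$2^N$ gives $128\sum_ic_i=1$, whereas that
of~$N$ gives $\sum_ic_i=0$. Hence $e_2\notin W$, and so $U=X$. For $p\ge1$, the
vector $(1,127,0)G^p=(1,2^{7+p}-1,0)$ is not in~$U$. Therefore $x$ is not
$2$-recursive.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of the Result on Matrix Products}

Topological terms refer to the Zariski topology. A statement holds
\emph{generically} on an irreducible variety if it holds on a non-empty open
subset. Finitely many such statements hold simultaneously on a non-empty open
subset, and a matrix with polynomial entries generically has its maximal rank.

One case of Proposition~\ref{prop:products} needs a separate argument. It uses
the following standard facts~\cite[Sections~8.3, 21.2 and~31.3]{Humphreys}. If a
linear algebraic group acts on a variety, then every non-empty closed stable
subset contains a closed orbit. If a connected algebraic subgroup of $\GL(V)$
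acts irreducibly on~$V$, then it has exactly one closed orbit in $\mathbb{P}(V)$,
namely that of the highest weight line.

\begin{lemma}\label{lem:primitive}
  Assume that $\cA$ contains an invertible matrix and that
  $\cA^n=\C^{D\times D}$ for some~$n$. Then $a\cA^{m_D}=\C^{1\times D}$ for every
  row vector $a\ne0$.
\end{lemma}

\begin{proof}
  \emph{Commutators.} Let $g\in\cA$ be invertible, and set
  \begin{equation*}
    \cC:=\{gZ-Zg\mid Z\in\C^{D\times D}\},\qquad \cC_j:=\cC\cap\cA^j.
  \end{equation*}
  The centralizer of~$g$ has dimension at least~$D$, so $\dim\cC\le m_D-1$.
  Moreover, $\cC_jg\subseteq\cC_{j+1}$. The dimensions of
  $\cC_1,\dots,\cC_{m_D+1}$ cannot all be different, so $\cC_jg=\cC_{j+1}$ for
  some $1\le j\le m_D$. For $Z\in\cA^j$ we get
  $gZ-Zg\in\cC_{j+1}\subseteq\cA^jg$. Thus $g\cA^j\subseteq\cA^jg$, and equality
  holds because the dimensions agree.

  We have shown that the irreducible variety $\cA^\times:=\cA\cap\GL_D(\C)$ is
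  covered by the closed subgroups
  \begin{equation*}
    \Gamma_j:=\{\gamma\in\GL_D(\C)\mid\gamma\cA^j=\cA^j\gamma\},\qquad 1\le j\le m_D.
  \end{equation*}
  Hence it lies in one of them. As $\Gamma_j\subseteq\Gamma_{2j}$ and
  $2(D-2)\le m_D$, we may double~$j$ until $D-1\le j\le m_D$. Fix this~$j$ and
  some $g\in\cA^\times$.

  \emph{The Closed Orbit.} The set
  $\{g_1\cdots g_ng^{-n}\mid g_1,\dots,g_n\in\cA^\times\}$ is connected and
  contains~$I$, so it lies in the identity component~$\Gamma^0$ of~$\Gamma_j$. It
  spans $\cA^ng^{-n}=\C^{D\times D}$. Thus $\Gamma^0$ acts irreducibly on row
  vectors. Let $Y$ be its unique closed orbit in $\mathbb{P}(\C^{1\times D})$.
  Then $Y$ is irreducible, and $Yg=Y$ because $g$ normalizes~$\Gamma^0$.

  Let $t_i$ be the generic value of $\dim a\cA^i$ for $\C a\in Y$. From
  $ag\cA^i\subseteq a\cA^{i+1}$ we get $t_i\le t_{i+1}$. If $t_i=t_{i+1}$, then
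  this inclusion is generically an equality, and multiplication by~$\cA$ gives
  $t_{i+1}=t_{i+2}$. Since $t_0=1$ and $t_n=D$, we conclude that $t_{D-1}=D$.
  Hence $t_j=D$.

  The set $\{\C a\mid a\cA^j\ne\C^{1\times D}\}$ is closed, and it is
  $\Gamma^0$-stable since $a\gamma\cA^j=a\cA^j\gamma$ for $\gamma\in\Gamma^0$. It
  does not contain~$Y$, so it is empty. The claim follows from
  $a\cA^{m_D}\supseteq a\cA^jg^{m_D-j}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:products}]
  Let $g_1,g_2,\dots$ range independently over~$\cA$.

  \medskip\noindent\textbf{Part 1.}
  Let $\rho_k$ be the generic rank of $g_1\cdots g_k$, so that
  $D=\rho_0\ge\rho_1\ge\dots\ge1$. If $\rho_k=\rho_{k+1}$, then
  $g_1\cdots g_{k+1}$ and $g_2\cdots g_{k+1}$ generically have the same row
  space. Multiplying by~$g_{k+2}$ on the right gives $\rho_{k+1}=\rho_{k+2}$.
  Hence there are $\rho\ge1$ and $\kappa\ge0$ with
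  \begin{equation}\label{eq:kappa}
    \rho_k=\rho\quad(k\ge\kappa),\qquad \kappa\le D-\rho.
  \end{equation}

  \medskip\noindent\textbf{Part 2.}
  Let $d_j$ be the generic dimension of $g_1\cdots g_\kappa\cA^j$. The dimension
  of $Z\cA^j$ depends only on the row space of~$Z$. A generic product of at least
  $\kappa$ factors has the same row space as the product of its last $\kappa$
  factors. Therefore, the two sides of
  \begin{equation}\label{eq:inclusion}
    g_1\cdots g_{\kappa+i}\,\cA^j\subseteq g_1\cdots g_\kappa\,\cA^{i+j}
  \end{equation}
  generically have dimensions $d_j$ and~$d_{i+j}$. In particular,
  $d_j\le d_{j+1}$. If $d_j=d_{j+1}$, then \eqref{eq:inclusion} with $i=1$ is
  generically an equality, and multiplication by~$\cA$ gives $d_{j+1}=d_{j+2}$.
  As $d_0=1$ and $d_j\le\rho D$, there is $b\ge0$ with
  \begin{equation}\label{eq:b}
    d_j=d_b\quad(j\ge b),\qquad b\le d_b-1\le\rho D-1.
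  \end{equation}
  For $j\ge b$ and each $i\ge0$, the inclusion~\eqref{eq:inclusion} is thus
  generically an equality.

  \medskip\noindent\textbf{Part 3.}
  Let $H'$ and $H$ be products of $\kappa$ elements of~$\cA$ each, and let
  $g\in\cA$. For a generic choice of these $2\kappa+1$ elements, the matrices
  $H'$, $H$, $H'H$ and $H'gH$ have rank~$\rho$, and Part~2 gives
  \begin{align}
    H'H\cA^b&=H'\cA^{\kappa+b},\label{eq:generic-1}\\
    H'H\cA^{b+1}&=H'\cA^{\kappa+b+1}=H'gH\cA^b.\label{eq:generic-2}
  \end{align}
  Fix such a choice. Write $H=LR$ and $H'=L'R'$ with $L,L'\in\C^{D\times\rho}$
  and $R,R'\in\C^{\rho\times D}$. The $\rho\times\rho$ matrices $R'L$ and $R'gL$
  are invertible. We define
  \begin{equation*}
    G:=(R'L)^{-1}R'gL\qquad\text{and}\qquad\cR:=R\cA^b.
  \end{equation*}
  Cancelling the injective factor $L'R'L$ in~\eqref{eq:generic-2} yields
  $\cR\cA=G\cR$, which is~(a). Rational combinations of the~$A_r$ are dense
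  in~$\cA$, so all choices can be made rational if the~$A_r$ are rational.

  With $H$ fixed, \eqref{eq:generic-1} still holds for generic factors of~$H'$,
  and these products~$H'$ span~$\cA^\kappa$. Summing over them gives
  \begin{equation*}
    \cA^{2\kappa+b}=\cA^\kappa H\cA^b=\cA^\kappa L\cR.
  \end{equation*}
  So if $2\kappa+b\le m_D$, then (b) holds with
  $X=a\cA^\kappa LG^{m_D-2\kappa-b}$.

  \medskip\noindent\textbf{Part 4.}
  We distinguish three cases.

  \emph{Case 1: $\rho\le D-1$.} By \eqref{eq:kappa} and~\eqref{eq:b},
  \begin{equation*}
    2\kappa+b\le2D-1+\rho(D-2)\le2D-1+(D-1)(D-2)=m_D.
  \end{equation*}

  In the other two cases, $\rho=D$. Then $\kappa=0$, the matrix~$g$ is
  invertible, and $d_j=\dim\cA^j$.

  \emph{Case 2: $\rho=D$ and $\cA^b\ne\C^{D\times D}$.} Comparing dimensions
  gives $\cA^{2b}=g^b\cA^b=\cA^bg^b$. Thus $g^{-b}\cA^b=\cA^bg^{-b}$ is closed
  under multiplication, and it is a proper subalgebra of $\C^{D\times D}$. By
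  Burnside's theorem it has a non-trivial invariant subspace. Hence
  $d_b\le D^2-(D-1)$, and $b<m_D$ by~\eqref{eq:b}.

  \emph{Case 3: $\rho=D$ and $\cA^b=\C^{D\times D}$.} Here $\cR=\C^{D\times D}$,
  and (b) holds with $X=\C a$ by Lemma~\ref{lem:primitive}.
\end{proof}

\subsection{Proof of the Characterization}

Let $Y$ and $Z$ be finite-dimensional spaces of sequences. We write $SY$ for the
span of the sequences $n\mapsto y(qn+r)$ with $y\in Y$ and $0\le r<q$. We write
$Y\preceq Z$ if every $y\in Y$ satisfies
\begin{equation*}
  y(n)=z_{-1}(n-1)+z_0(n)+z_1(n+1)\qquad(n\ge1)
\end{equation*}
for some $z_{-1},z_0,z_1\in Z$. We write $Y\preceq_\infty Z$ if every $y\in Y$
agrees for large~$n$ with a finite sum $\sum_{i\in\Z}z_i(n+i)$, where $z_i\in Z$.
The relation $\preceq_\infty$ is transitive and is implied by~$\preceq$.
Furthermore,
\begin{align}
  Y\preceq Z&\implies SY\preceq SZ,\label{eq:forward}\\
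  Y\preceq_\infty Z&\implies S^jY\preceq S^jZ\quad\text{for all large }j.\label{eq:contract}
\end{align}
To see both, suppose that $y(n)=\sum_{|i|\le c}z_i(n+i)$ for $n\ge c$, and let
$q^j\ge c$. Replace $n$ by $q^jn+s$ with $n\ge1$ and $0\le s<q^j$, and note that
$-q^j\le s+i<2q^j$.

We now use the notation of Section~\ref{sec:definitions}. For a subspace
$V\subseteq\C^{1\times\rho}$, let $[V]$ be the space of the sequences
$n\mapsto av(n)$ with $a\in V\cR$. From $av(qn+r)=aA_rv(n)$ and $\cR\cA=G\cR$ we
obtain
\begin{equation}\label{eq:sections}
  S[V]=[VG].
\end{equation}
As $G$ is invertible, these spaces can also be followed backwards. This removes
the restriction to large~$j$ in~\eqref{eq:contract}.

\begin{lemma}\label{lem:backwards}
  Let $V_1$ and $V_2$ be subspaces of $\C^{1\times\rho}$. If
  $[V_1G^k]\preceq_\infty[V_2G^k]$ for one $k\in\Z$, then
  $[V_1G^k]\preceq[V_2G^k]$ for all $k\in\Z$.
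\end{lemma}

\begin{proof}
  For $k\in\Z$, let $t(k)$ be the dimension of the span of the sequences
  $(z(n+i))_{n\ge1}$ with $z\in[V_2G^k]$ and $|i|\le1$. Let $t'(k)$ be the
  dimension after adjoining the sequences $(y(n))_{n\ge1}$ with $y\in[V_1G^k]$.
  Then $t(k)\le t'(k)$, with equality if and only if $[V_1G^k]\preceq[V_2G^k]$.
  By \eqref{eq:contract} and~\eqref{eq:sections}, equality holds for all
  large~$k$.

  Fix bases of $V_1$, $V_2$ and~$\cR$. Then $t(k)$ and $t'(k)$ are the ranks of
  matrices with finitely many rows and with columns indexed by $n\ge1$, whose
  entries are fixed linear forms in the entries of~$G^k$. As a function of
  $k\in\Z$, each minor is a finite sum $\sum_\lambda c_\lambda(k)\lambda^k$ with
  polynomials~$c_\lambda$ and $\lambda\ne0$. It therefore satisfies a linear
  recurrence that can be solved in both directions. If it vanishes on a
  half-line, then it vanishes identically.

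  It follows that each of $t$ and~$t'$ attains its maximum at infinitely many
  positive and at infinitely many negative integers. The positive ones show that
  $\max t=\max t'$. So $t(k)=t'(k)$ whenever $t(k)$ is maximal, and this happens
  for infinitely many negative~$k$. By \eqref{eq:forward}
  and~\eqref{eq:sections}, equality passes from $k$ to $k+1$. Hence it holds for
  all~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\cK_j:=S^j(\C x)$ be the span of the sequences $n\mapsto x(q^jn+s)$ with
  $0\le s<q^j$. It consists of the sequences $av$ with $a\in e_1\cA^j$, so
  $\cK_{m_D+k}=[XG^k]$ for $k\ge0$. By definition, $U$ is the largest subspace
  with $[U]\preceq[X]$, and in particular $X\subseteq U$. Statement~(b) says that
  $[XG^p]\preceq[X]$ or, equivalently, that $XG^p\subseteq U$.

  Clearly, (b) implies~(a). If (a) holds, then $\cK_{m+p}\preceq_\infty\cK_m$ for
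  some~$m$. By~\eqref{eq:contract}, we get $[XG^pG^k]\preceq[XG^k]$ for all
  large~$k$. Lemma~\ref{lem:backwards} gives the same for $k=0$, which is~(b).

  If (c) holds, then $XG^p\subseteq UG^p=U$, which is~(b). Conversely,
  assume~(b). Applying \eqref{eq:forward} $p$~times to $[U]\preceq[X]$ gives
  \begin{equation*}
    [UG^p]\preceq[XG^p]\preceq[X],
  \end{equation*}
  so $[UG^p]\preceq_\infty[X]$. By Lemma~\ref{lem:backwards}, even
  $[UG^p]\preceq[X]$. Thus $UG^p\subseteq U$, and (c) follows since $G$ is
  invertible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
  A $q$-recursive sequence is $q$-regular by~\cite{HKL}. By
  Theorem~\ref{thm:main}, the gaps of a non-zero $q$-regular sequence are the
  positive elements of the group $\{p\in\Z\mid UG^p=U\}$. It remains to show that
  this group contains $P(G)$ if it contains some $p\ge1$.

  Set $G_1:=G^{P(G)}$. No quotient of two distinct eigenvalues of~$G_1$ is a root
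  of unity. So $z\mapsto z^p$ is injective on the spectrum of~$G_1$, and its
  derivative does not vanish there. By Hermite interpolation of the local
  inverses, $G_1$ is a polynomial in~$G_1^p$. Hence $UG_1^p=U$ implies $UG_1=U$.
\end{proof}

\subsection{Proofs of the Optimality Results}

We start with the exponent~$m$. Let $B$ be the $D\times D$ matrix with
$e_iB=e_{i+1}$ for $i<D$ and $e_DB=0$. Set $f:=2e_2-e_1$ and $E:=e_D^\top f$.

\begin{lemma}\label{lem:extremal}
  For $\cA=\spn\{B,E\}$, we have $e_1\cA^j=\C^{1\times D}$ if and only if
  $j\ge m_D$. Moreover, $\cA^n=\C^{D\times D}$ for all large~$n$.
\end{lemma}

\begin{proof}
  For $j<D$ we have $e_1\cA^j=\C e_{j+1}$, so let $j\ge D$. The vectors $e_1B^iE$
  and $fB^iE$ are multiples of~$f$. The first is non-zero exactly for $i=D-1$,
  and the second exactly for $i\in\{D-2,D-1\}$. Thus the words of length~$j$ in
  $B$ and~$E$ which do not annihilate~$e_1$ consist of $B^{D-1}E$, then any
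  number of blocks $B^{D-2}E$ and $B^{D-1}E$, and finally $B^i$ with $0\le i<D$.
  With $\Sigma:=(D-1)\N_0+D\N_0$, this gives
  \begin{equation*}
    e_1\cA^j=\spn\{fB^i\mid 0\le i<D,\ j-D-i\in\Sigma\}.
  \end{equation*}
  The vectors $f,fB,\dots,fB^{D-1}$ form a basis. So $e_1\cA^j$ is the whole
  space if and only if the $D$ consecutive integers starting at $j-2D+1$ lie
  in~$\Sigma$, in which case all larger integers do as well. The largest integer
  outside~$\Sigma$ is the Frobenius number $D^2-3D+1$. The condition is therefore
  $j-2D+1\ge D^2-3D+2$, that is, $j\ge m_D$.

  The same blocks show that $E\in\cA^n$ for all large~$n$. As the matrices
  $B^iEB^k$ with $0\le i,k<D$ span $\C^{D\times D}$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\,(a)]
  Let $A_0:=B+E$, $A_1:=B$ and $A_r:=0$ for $2\le r<q$, and let
  $v(0):=(1,\dots,1)^\top$. Then $A_0v(0)=v(0)$, so these data define an
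  integer-valued $q$-regular sequence~$x$. By Lemma~\ref{lem:extremal},
  $\cK_{m_D+1}=\cK_{m_D}$, so $x$ is $q$-recursive.

  The matrix~$A_0$ has the characteristic polynomial $z^D-2z+1$ and is
  invertible, whereas $A_{q-1}^D=0$. The vectors $v(n)$ with $n\ge1$ span~$\C^D$.
  Indeed, they include $Bv(0),\dots,B^{D-1}v(0)$, which span the vectors with
  last entry~$0$, and $A_0Bv(0)$, whose last entry is $\pm1$.

  We claim that a finite relation $\sum_ia_iv(n+i)=0$, with row vectors~$a_i$ and
  valid for large~$n$, must be trivial. Otherwise, shift~$n$ so that $a_0\ne0$
  and $a_i=0$ for $i>0$. Replace $n$ by $q^kn$, where $k$ is large and $n\ge1$.
  For each $i<0$ that occurs, the expansion of $q^kn+i$ contains $D$ consecutive
  digits $q-1$, so $v(q^kn+i)=0$. We are left with $a_0A_0^kv(n)=0$ for all
  $n\ge1$. This forces $a_0=0$, a contradiction.

  Now let $x$ satisfy~\eqref{eq:rec}. By the claim,
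  $e_1\cA^M\subseteq e_1\cA^m$. Repeated multiplication by $\cA^{M-m}$ shows that
  $e_1\cA^m$ contains $e_1\cA^j$ for arbitrarily large~$j$. By
  Lemma~\ref{lem:extremal}, $e_1\cA^m=\C^{1\times D}$ and $m\ge m_D$.
\end{proof}

For the gap, we need a bound for~$P(G)$. Dubickas~\cite{Dubickas} proved the
following one with $2+o(1)$ in place of $1+o(1)$. Let $\Lambda(n)$ be the largest
order of a permutation of $n$ elements. By Landau~\cite{Landau},
$\log\Lambda(n)\sim\sqrt{n\log n}$.

\begin{lemma}\label{lem:period}
  Uniformly for $G\in\GL_\rho(\Q)$ with $\rho\le D$, we have
  $\log P(G)\le(1+o(1))\sqrt{D\log D}$ as $D\to\infty$.
\end{lemma}

\begin{proof}
  In this proof, $\pi$ and $\pi'$ are primes, $\varphi$ is Euler's function, and
  automorphisms are those of~$\overline\Q$.

  \emph{Prime Divisors.} For an eigenvalue~$\alpha$ of~$G$, let $w_\alpha$ be the
  number of roots of unity in $\Q(\alpha)$. Consider the roots of unity of the
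  form $\sigma(\alpha)/\alpha$, where the automorphism~$\sigma$ fixes all roots
  of unity. They form a finite group; let $t_\alpha$ be its order. Then $\alpha$
  has at least $t_\alpha$ conjugates over the $w_\alpha$th cyclotomic field, so
  \begin{equation}\label{eq:degree}
    \varphi(t_\alpha w_\alpha)\le t_\alpha\varphi(w_\alpha)\le[\Q(\alpha):\Q].
  \end{equation}
  Both $t_\alpha$ and $w_\alpha$ depend only on the minimal polynomial
  of~$\alpha$.

  Let $\zeta=\alpha/\beta$ be a quotient of eigenvalues of finite order~$n$, and
  let $\pi\mid n$. We claim that $\pi\mid t_\alpha w_\alpha w_\beta$. Suppose
  that $\pi\nmid w_\alpha w_\beta$. Then there are automorphisms $\sigma$
  fixing~$\alpha$ and $\tau$ fixing~$\beta$ with $\sigma(\zeta)=\zeta^s$,
  $\tau(\zeta)=\zeta^r$ and $r,s\not\equiv1\pmod\pi$. We have
  \begin{equation*}
    \tau\sigma(\alpha)=\zeta^{r-1}\alpha\qquad\text{and}\qquad
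    \sigma\tau(\alpha)=\zeta^{s(r-1)}\alpha.
  \end{equation*}
  The commutator $\sigma\tau(\tau\sigma)^{-1}$ fixes all roots of unity, so it
  maps $\alpha$ to $\zeta^{(s-1)(r-1)}\alpha$. The order of $\zeta^{(s-1)(r-1)}$
  is divisible by~$\pi$. Hence $\pi\mid t_\alpha$, which proves the claim.

  For any positive integer~$N$, the sum of $\pi-1$ over its odd prime divisors is
  at most $\varphi(N)$. Summing~\eqref{eq:degree} over the distinct minimal
  polynomials therefore gives
  \begin{equation*}
    \sum_{\pi\mid P(G),\ \pi>2}(\pi-1)\le D.
  \end{equation*}
  So $P(G)$ has $O(\sqrt D)$ prime divisors, their sum is at most $D+O(\sqrt D)$,
  and their product is at most $\Lambda(D+O(\sqrt D))$.

  \emph{Higher Prime Powers.} Let $\pi^e\mid n$ with $e\ge2$ and $n$ as above. If
  $\pi=2$, then $2^{e-1}\le\varphi(n)\le D^2$. If $\pi$ is odd, Dirichlet's
  theorem provides a prime~$\pi'$ which is a primitive root modulo~$\pi^e$ and
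  divides neither~$n$ nor a denominator in $G$ or~$G^{-1}$. Reduce modulo a prime
  ideal above~$\pi'$. Then $\zeta$ still has order~$n$, so $\pi^e$ divides the
  order of the reduction of $\alpha$ or of~$\beta$. That reduction has some
  degree $d\le D$ over the prime field. Thus $\pi^e\mid(\pi')^d-1$, and so
  $\varphi(\pi^e)\le D$. In particular, $\pi\le\sqrt D+1$ and $\pi^e\le2D$.

  There are $O(\sqrt D/\log D)$ such primes, so the higher prime powers
  contribute $O(\sqrt D)$ to $\log P(G)$. Landau's theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\,(b)]
  The upper bound follows from Proposition~\ref{prop:products},
  Corollary~\ref{cor:main} and Lemma~\ref{lem:period}.

  For the lower bound, choose positive integers $d_1,\dots,d_t$ with sum $D-1$
  and least common multiple $p:=\Lambda(D-1)$. Let $h(k)$ be the number of
  indices~$i$ with $d_i\mid k$. As $h(k)=t$ exactly for $p\mid k$, the least
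  period of~$h$ is~$p$. Set $x(q^k):=h(k)$ for $k\ge0$, and $x(n):=0$ if $n$ is
  not a power of~$q$.

  The indicator sequences of $\{0\}$ and of the sets
  $\{q^k\mid k\equiv a\pmod{d_i}\}$ with $0\le a<d_i$ span a $\Q$-vector space of
  dimension at most~$D$. It contains~$x$ and is closed under the substitutions
  $n\mapsto qn+r$ for $0\le r<q$. So $x$ has a rational linear representation of
  dimension~$D$. It is $q$-recursive because $x(q^pn)=x(n)$ and $x(q^pn+s)=0$ for
  $n\ge1$ and $0<s<q^p$.

  In any system~\eqref{eq:rec} for~$x$, take $s=0$ and $n=q^N$. For large~$N$ we
  obtain $h(M+N)=c\,h(m+N)$ with a constant~$c$. Summing over a period gives
  $c=1$. Hence $p\mid M-m$, and $p_q(D)\ge\Lambda(D-1)$.
\end{proof}

\subsection{Proof of Decidability}\label{sec:proof-decide}

We reduce the problem to a question about the zeros of a linear recurrence
sequence. As in Berstel and Mignotte~\cite{BM}, we then group its characteristic
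roots modulo roots of unity. We use that linear algebra and polynomial arithmetic
over~$\Q$, including characteristic polynomials and greatest common divisors,
take polynomial time.

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
  \textbf{Part 1.} We compute~$W$. A basis of $e_1\cA^{m_D}$ is found in $m_D$
  steps, each time selecting a basis among vectors $e_1A_{r_1}\cdots A_{r_j}$.
  These vectors have polynomial bit size.

  For $n\ge1$, let $\widehat v(n)\in\Q^{3D}$ consist of the blocks $v(n-1)$,
  $v(n)$ and $v(n+1)$. Then $\widehat v(qn+r)=\widehat A_r\widehat v(n)$, where
  the blocks of~$\widehat A_r$ are among $0,A_0,\dots,A_{q-1}$. The span~$Z$ of
  all $\widehat v(n)$ is the smallest subspace which contains
  $\widehat v(1),\dots,\widehat v(q-1)$ and is invariant under
  all~$\widehat A_r$. It is found in the same way in at most $3D$ steps. Now
  $a\in W$ if and only if $(a_{-1},a_0-a,a_1)$ annihilates~$Z$ for some
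  $a_{-1},a_0,a_1\in e_1\cA^{m_D}$. So we can compute rational columns
  $w_1,\dots,w_t$ with $W=\{a\mid aw_1=\dots=aw_t=0\}$.

  \medskip\noindent\textbf{Part 2.} Set
  \begin{equation*}
    C:=\sum_{0\le r<q}A_r\otimes A_r,\qquad
    \alpha:=(e_1\otimes e_1)C^{m_D},\qquad
    \beta:=\sum_{i=1}^tw_i\otimes w_i.
  \end{equation*}
  Then
  \begin{equation*}
    \delta(p):=\alpha C^p\beta
    =\sum_{r_1,\dots,r_{m_D+p}}\ \sum_{i=1}^t
      \bigl(e_1A_{r_1}\cdots A_{r_{m_D+p}}w_i\bigr)^2.
  \end{equation*}
  So $\delta(p)=0$ if and only if $e_1\cA^{m_D+p}\subseteq W$. For $p\ge1$, this
  is statement~(b) of Theorem~\ref{thm:main}, and it holds if and only if $p$ is
  a gap. (For $x=0$, both hold trivially.) If $C$ is nilpotent, then $x$ is
  therefore $q$-recursive. Assume that $C$ is not nilpotent.

  For each non-zero eigenvalue~$\lambda$ of~$C$, let $c_\lambda(p)\lambda^p$ be
  the contribution of its generalized eigenspace to $\delta(p)$. Here $c_\lambda$
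  is a polynomial of degree less than~$D^2$, and
  $\delta(p)=\sum_\lambda c_\lambda(p)\lambda^p$ for $p\ge D^2$. Write
  $\lambda\sim\mu$ if $\lambda/\mu$ is a root of unity. For positive
  multiples~$p$ of~$P(C)$, we have $\lambda^p=\mu^p$ exactly if
  $\lambda\sim\mu$. Moreover, all multiples of a gap are gaps. By the linear
  independence of exponential polynomials with distinct bases, $x$ is
  $q$-recursive if and only if
  \begin{equation}\label{eq:classes}
    \sum_{\lambda\sim\mu}c_\lambda=0
    \qquad\text{for every non-zero eigenvalue $\mu$ of $C$.}
  \end{equation}

  \medskip\noindent\textbf{Part 3.} We test~\eqref{eq:classes} in rational
  arithmetic. Let $F$ be the companion matrix of the monic squarefree polynomial
  whose roots are the non-zero eigenvalues of~$C$, and set $T:=C\otimes F^{-1}$.
  Let $\Phi_n$ be the $n$th cyclotomic polynomial, and let $\Pi_n$ be the
  projection onto the kernel of $\Phi_n(T)^{D^4}$ along its image. We have
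  $\Pi_n=0$ unless $\varphi(n)\le D^4$, which implies $n\le2D^8$.

  The matrix~$F$ is diagonalizable. In an eigenbasis of~$F$, and for $n\mid p$,
  the matrix
  \begin{equation*}
    (\alpha\otimes I)\,T^p\,\Pi_n\,(\beta\otimes I)
  \end{equation*}
  is diagonal. Its entry at the eigenvalue~$\mu$ is the sum of $c_\lambda(p)$
  over all~$\lambda$ for which $\lambda/\mu$ has order~$n$. So on the multiples
  of~$n$, this matrix agrees with a matrix polynomial $Q_n(p)$ of degree less
  than~$D^2$. We compute~$Q_n$, in the standard basis, by interpolation at
  $p=n,2n,\dots,D^2n$. Condition~\eqref{eq:classes} is equivalent to
  $\sum_{n\le2D^8}Q_n=0$. All matrix sizes and exponents are polynomially
  bounded, so this test takes polynomial time.
\end{proof}

\subsection{Proof of the Result on Strongly $q$-Recursive Sequences}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
  \textbf{Part (a).} Set $y_a(n):=a^{s_q(n)}$. We have
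  \begin{equation*}
    x(qn+1)=y_2(n)+y_3(n)\qquad\text{and}\qquad x(qn+2)=2y_2(n)+3y_3(n),
  \end{equation*}
  which can be solved for $y_2(n)$ and $y_3(n)$. For $n\ge1$, the sequence
  $x(q^2n+s)$ is a linear combination of $y_2(n)$ and $y_3(n)$ if $0<s<q^2$, and
  of $y_2(n-1)$ and $y_3(n-1)$ if $s=0$. Hence $x$ is $q$-recursive with $M=2$
  and $m=1$.

  Suppose that \eqref{eq:rec} holds with $\ell\ge0$, and take $s=0$ and $n=q^N$.
  For fixed $k\ge1$, the value $x(q^{m+N}+k)$ is independent of~$N$ once $N$ is
  large. With $\alpha:=2^{q-1}$ and $\beta:=3^{q-1}$, we obtain
  \begin{equation*}
    \alpha^{M+N}+\beta^{M+N}=c\,(\alpha^{m+N}+\beta^{m+N})+c'
  \end{equation*}
  for constants $c$, $c'$ and all large~$N$. This forces
  $\alpha^{M-m}=c=\beta^{M-m}$, a contradiction.

  \medskip\noindent\textbf{Part (b).} Write $x_h(n):=x(n+h)$. Suppose that $x_h$
  satisfies~\eqref{eq:rec}. For $0\le s<q^M$, write $s-h=-q^Ma+s'$ with
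  $0\le s'<q^M$. For large~$n$,
  \begin{equation*}
    x(q^Mn+s)=x_h\bigl(q^M(n-a)+s'\bigr)=\sum_kc_{s',k}\,x(q^mn-q^ma+k+h),
  \end{equation*}
  so $x$ is $q$-recursive.

  Conversely, let $x$ satisfy~\eqref{eq:rec}. Set $p:=M-m$ and
  $c:=q^m(n_0+1)+|\ell|+|u|$. Let $j\ge m$ and $t\ge q^pc$, and write $t=q^Ma+s$
  with $0\le s<q^M$. Then $a\ge n_0$, so
  \begin{equation}\label{eq:shifted}
    x(q^{j+p}n+t)=\sum_{\ell\le k\le u}c_{s,k}\,x(q^jn+q^ma+k)\qquad(n\ge0),
  \end{equation}
  and each shift $q^ma+k$ differs from $t/q^p$ by at most~$c$.

  Let $Y_j(h)$ be the span of the sequences $(x(q^jn+k))_{n\ge0}$ with
  $h\le k<2q^j$. By~\cite{HKL}, $x$ has a linear representation, say of
  dimension~$D$, so $\dim Y_j(h)\le2D$. The integer
  $\limsup_{j\to\infty}\dim Y_j(h)$ is non-increasing in~$h$. Hence it is
  constant from some $h_0\ge0$ on. Consequently, for each $h\ge h_0$, we have
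  $Y_j(h)=Y_j(h_0)$ for infinitely many~$j$.

  Let $h\ge q^p(h_0+c)$, and choose such a $j\ge m$ with $q^j\ge h+c$. For
  $0\le s<q^{j+p}$, apply~\eqref{eq:shifted} with $t=s+h$. All shifts on its
  right-hand side lie in $[h_0,2q^j)$. Thus $(x_h(q^{j+p}n+s))_{n\ge0}$ belongs
  to $Y_j(h_0)=Y_j(h)$. This space is spanned by the sequences
  $(x_h(q^jn+k))_{n\ge0}$ with $0\le k<2q^j-h$. Since $2q^j\le q^{j+p}$, the
  sequence~$x_h$ is strongly $q$-recursive.
\end{proof}

\end{document}
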